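# Bosonic charge carriers in staggered magnetic fields pair without clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Bohrdt, Wei *et al.* indicate that two holes in the bosonic antiferromagnetic $t$-$J$-$V$ model form a mobile pair when a staggered field $h_z$ is applied. That evidence covers short times on a $16\times8$ cylinder. Here we prove pairing uniformly in time and system size. For every $h_z\ge2t$ and sufficiently weak exchange, the binding energy is at least $t^2/5h_z$, and a pair created on neighboring sites stays bound and spreads ballistically with positive probability. In the strong-field limit, the probability that the holes are adjacent tends to one at all times, and we obtain the exact velocity distribution of the pair. For strong fields we also treat an arbitrary number $N$ of holes and prove $E_N\ge NE_2/2$, with strict inequality for $N\ge3$. The weakly doped ground state therefore consists of pairs, and it does not separate into an undoped antiferromagnet and a hole-rich region.

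## I. Introduction

A hole moving through a Néel state leaves a string of displaced spins [2]. A second hole can remove the string, which suggests that pairs are light while single holes are heavy [3–5]. This mechanism raises two questions. The first is whether the pair survives once loops and spin flips can cut the string. The second is whether the attraction stops at two holes or drives phase separation [6].

Bohrdt, Wei *et al.* [1] realized a bosonic antiferromagnetic (AFM) $t$-$J$-$V$ model in a staggered field and observed the confinement of one hole. Their matrix product state simulations show two holes spreading together for the accessible times. They expect string breaking at later times and leave finite doping open.

The closest results concern zero staggered field. Two-hole binding has been studied diagrammatically and numerically for fermions [7–9], and for both statistics on Bethe lattices with Ising exchange [10]. Cylinder calculations for the bosonic model find stripes, paired phases or phase separation, depending on the couplings [11–13]. For a related model of bosons with correlated hopping, numerical work finds phase separation unless a repulsion is added [14]. We know of no earlier proof, for the model of Ref. [1], of binding on the two-dimensional lattice or of the stability of pairs against clustering.

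We prove three results.

- **Theorem 1** establishes binding at all times and ballistic motion for every $h_z\ge2t$, without expanding in $t/h_z$.
- **Theorem 2** shows, for strong fields and the full isotropic exchange, that the pair has the lowest energy per hole among all hole numbers.
- **Theorem 3** determines the one- and two-hole dynamics in the strong-field limit.

Section II defines the model, and Sec. III introduces a transformation that removes vacuum fluctuations. Section IV bounds the one- and two-hole energies. Sections V and VI treat pair dynamics and strong fields, and Sec. VII concludes. Three lemmas are proved in the Appendix.

## II. AFM bosonic $t$-$J$-$V$ model

Consider spin-1/2 hard-core bosons with density $\rho_x\le1$ on an $L\times L$ torus, with $L$ even and $\hbar=1$:

$$
H=-t\sum_{\langle xy\rangle,\alpha}\mathcal P(a^\dagger_{x\alpha}a_{y\alpha}+\mathrm{h.c.})\mathcal P
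+\sum_{\langle xy\rangle}\Big[JS^z_xS^z_y+\frac{J_\perp}{2}(S^+_xS^-_y+\mathrm{h.c.})+V\rho_x\rho_y\Big]
+\frac{h_z}{2}\sum_x(-1)^xS^z_x. \tag{1}
$$

Here $\mathcal P$ excludes double occupancy, and $V=3J/4$. The model of Ref. [1] has $J_\perp=J$. It also contains a uniform field, which commutes with $H$ and is omitted.

Label a site by $0$ if its spin is aligned with the field, by $1$ if it is misaligned, and by $\circ$ if it is empty. Let $m_x$ and $n_x$ project on $1$ and $\circ$, and put $M=\sum m_x$ and $N=\sum n_x$. Up to a constant and a multiple of $N$,

$$
H=-t(D+D^\dagger)+\sigma M+\frac J2(N_{01}+N_{\circ\circ})+\frac{J_\perp}{2}(F+F^\dagger),\qquad \sigma=\frac{h_z}{2}. \tag{2}
$$

The operators $N_{01}$ and $N_{\circ\circ}$ count bonds of the indicated types, and

$$
D=\sum_x\sum_{y\sim x}|1_x\circ_y\rangle\langle\circ_x0_y|,\qquad F=\sum_{\langle xy\rangle}|1_x1_y\rangle\langle0_x0_y|.
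$$

We call the terms of $D$ *forward hops*. In these variables $H$ commutes with all translations $T_x$.

The Néel state is denoted $|\mathbf 0\rangle$, and the hole-free ground state is $\Omega$, with energy $E_\Omega$. The lowest energy with $N$ holes, over all spin sectors, is $E_\Omega+E_N$. A *dimer* is a pair of adjacent holes with no other hole next to it.

The two-hole dynamics $\Psi_\tau=e^{-i\tau H}\Psi_0$ starts from the normalized state $\Psi_0\propto|\circ\circ\rangle\langle00|\,\Omega$, with holes on $(0,0)$ and $(1,0)$. The one-hole initial state is defined likewise. Let $X$ be the sum of the hole positions minus its initial value. For $\varphi\in(2\pi/L)\mathbb Z^2$, the operator $e^{i\varphi\cdot X}$ fixes $\Psi_0$ and shifts the momentum by $N\varphi$.

Distances use the maximum norm, and $B_r$ is the ball of radius $r$ about the origin. Constants $c,C>0$ may change between lines. They never depend on $L$, $N$ or $\tau$.

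## III. Dressing of the Néel state

An *interaction of size $\eta$* is a sum $W=\sum_xW_x$ of translates of an operator

$$
W_0=\sum_rW_{0,r},\qquad \|W_{0,r}\|\le C\eta\,e^{-r^\alpha},
$$

where $W_{0,r}$ is supported in $B_r$ and $\alpha>0$ is fixed. The terms of our Hamiltonians are real and symmetric, and they conserve $N$ and the total $S^z$.

We use the following form of quasi-adiabatic continuation [15,16]. Its first part follows the gap stability argument of Ref. [17]. The proof is in Appendix A.

**Lemma 1.** *Let $H_0$ be $\lambda M$ plus an interaction of size 1. Assume $H_0|\mathbf 0\rangle=0$ and $H_0\ge M$ on the hole-free space. Let $H_s=H_0+sW$, with $W$ of size $\eta$, and fix $0<\gamma\le1/2$. For small $\eta$, uniformly in $\lambda$, there is a real, symmetry-preserving unitary $U$, generated in unit time by an interaction of size $\eta$, such that*

$$
U^\dagger H_1U=H_0+W'+\mathrm{const},\qquad W'_x|\mathbf 0\rangle=0.
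$$

*Here $W'$ has size $\eta$, and $U|\mathbf 0\rangle$ is the hole-free ground state of $H_1$.*

*Suppose also that, in some sector of fixed $N$ and momentum, $H_s$ has a simple ground state with gap at least $\gamma$ for all $s\in[0,1]$. Then $U$ maps the ground state of $H_0$ in that sector to that of $H_1$.*

Three elementary estimates accompany the lemma. Take the expectation of $W_0$ in the Néel state outside $B_r$, and use successive differences of these operators as the pieces $W_{0,r}$.

**(F1)** If $W_0|\mathbf 0\rangle=0$, each piece annihilates $|\mathbf 0\rangle$. Thus $\pm W_{0,r}\le\|W_{0,r}\|\sum_{x\in B_r}(m_x+n_x)$, and $\pm W\le C\eta(M+N)$.

**(F2)** Let $O$ be the sum of translates of a fixed local observable that conserves $N$ and vanishes on hole-free states. The pieces of $U^\dagger OU-O$ vanish unless their box contains a hole. Hence $\pm(U^\dagger OU-O)\le C\eta N$.

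**(F3)** For $N\le2$, the difference $e^{-i\varphi\cdot X}W_{0,r}e^{i\varphi\cdot X}-W_{0,r}$ has norm at most $Cr|\varphi|\,\|W_{0,r}\|$. It also vanishes unless its box contains a hole. Hence $\|[W,e^{i\varphi\cdot X}]\|\le C\eta|\varphi|$. Applying this to the generator of $U$ gives the same bound for $[U,e^{i\varphi\cdot X}]$.

## IV. Analysis of one- and two-hole energies

In this section $t=1$, $\sigma\ge1$, $J_\perp=0$ and $0\le J\le\min(1/10,1/\sigma)$. The term proportional to $J$ is nonnegative, so we drop it in lower bounds.

Give each forward hop $\xi\to\xi'$ a weight $q>0$, and give its reverse the weight $1/q$. The inequality $2|\psi_\xi\psi_{\xi'}|\le q|\psi_\xi|^2+q^{-1}|\psi_{\xi'}|^2$ yields the weighted Gershgorin bound

$$
H\ge\min_\xi\big[\sigma M(\xi)-\text{total weight of the hops leaving }\xi\big]. \tag{3}
$$

**One hole.** There are at most $M$ reverse hops, so the constant weight $q=1/\sigma$ gives $E_1\ge-4/\sigma$.

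To improve this, let $a$ count the misaligned spins on the sublattice opposite to the hole, and $b$ those on its own sublattice. A forward hop maps $(a,b)$ to $(b+1,a)$. At most $\min(a,4)$ of the four hops are reverse hops.

Assign weights $q_0,\dots,q_3\le1$ to the steps

$$
(0,0)\to(1,0)\to(1,1)\to(2,1)\to(2,2).
$$

Assign $3/4$ to forward hops from $(0,b)$ with $b\ge1$, and $2/3$ to all other forward hops. For the five classes displayed, the bracket in Eq. (3) is at least $-\Lambda$ if

$$
4q_0\le\Lambda,\qquad \frac1{q_0}+3q_1\le\Lambda+\sigma,\qquad \frac1{q_1}+3q_2\le\Lambda+2\sigma,
$$
$$
\frac2{q_2}+2q_3\le\Lambda+3\sigma,\qquad \frac2{q_3}+\frac43\le\Lambda+4\sigma.
$$

The total weight is $3$ in the classes $(0,b\ge1)$, and at most $8/3+2a/3$ in the classes $(a\ge2,0)$. In all remaining classes $b\ge1$, and the weight is at most $8/3+5a/6$. The condition $\Lambda+\sigma\ge3$ covers these cases. All conditions hold for the following values.

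| $\sigma$ | $\Lambda$ | $q_0$ | $q_1$ | $q_2$ | $q_3$ |
|---|---|---|---|---|---|
| 1 | 2.07 | 0.5175 | 0.379 | 0.477 | 0.438 |
| 2 | 1.44 | 0.36 | 0.22 | 0.298 | 0.36 |

Ground-state energies are concave in $\sigma$. Therefore

$$
E_1\ge-\Lambda_1(\sigma), \tag{4}
$$

where $\Lambda_1$ interpolates linearly through $(1,2.07)$, $(2,1.44)$ and $(6,2/3)$, and equals $4/\sigma$ for $\sigma\ge6$.

**Two holes, lower bound.** At $\sigma=1$, give a forward hop weight $6/7$ if the holes are initially adjacent, and $5/8$ otherwise. For each occupied site next to a hole, add the weights of the hops onto it and subtract its field energy.

- If the holes are adjacent, each of six sites contributes at most $\max(6/7,\,8/5-1)=6/7$.
- Otherwise, a neighbor of just one hole contributes at most $5/8$. A common neighbor contributes at most $\max(5/4,\,7/3-1)=4/3$, and there are at most two of these.

The total is at most $\max(36/7,\,31/6)<5.2$. For $\sigma\ge2$, the constant weight $5/8$ gives $E_2\ge-5$, since there are at most $2M$ reverse hops. By concavity,

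$$
E_2\ge-\Lambda_2(\sigma),\qquad \Lambda_2=\max(5.4-0.2\sigma,\,5). \tag{5}
$$

**Two holes, upper bound.** Take an unoriented self-avoiding path with $j\le4$ interior sites. Put holes at its ends and misaligned spins in its interior. There are $2L^2g_j$ such paths, with $(g_0,\dots,g_4)=(1,3,9,25,71)$.

Different paths give different configurations. Indeed, for $j\ge2$ the interior sites span a path or a plaquette. In the first case, the two holes cannot be attached the other way round: parity forbids this for $j=2,4$, and for $j=3$ two sites would need three common neighbors. In the second case, each hole touches just one corner, which fixes the path.

Give each path the amplitude $c_j\ge0$. This state has zero momentum and $S^z=0$. A path with $j\ge1$ can be shortened at either end, and all further hopping matrix elements lower the energy. Also $N_{01}\le2j$, and the holes can be adjacent only for even $j$. The energy is thus at most

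$$
\frac{\sum_jg_jc_j^2\big[(\sigma+J)j+\frac J2\mathbf 1_{j\text{ even}}\big]-4\sum_jg_{j+1}c_jc_{j+1}}{\sum_jg_jc_j^2}. \tag{6}
$$

We use three choices of amplitudes. The last column is a strictly larger rounded bound.

| Range of $\sigma$ | $(c_j)$ | Bound on Eq. (6) | $E_*(\sigma)$ |
|---|---|---|---|
| $[1,2]$ | $(1,0.72,0.31,0.1,0.02)$ | $\dfrac{4.1486\sigma-19.8336}{3.6985}$ | $1.122\sigma-5.362$ |
| $[2,6]$ | $(1,0.4,0.08)$ | $\dfrac{0.5952\sigma-5.8396}{1.5376}$ | $0.39\sigma-3.79$ |
| $[6,\infty)$ | $(1,2/\sigma)$ | $-9/\sigma+5J/8$ | $-8.3/\sigma$ |

Comparison with Eqs. (4) and (5) gives

$$
E_*\le-2\Lambda_1-\frac1{10\sigma},\qquad E_*<\Sigma:=\min(-2\Lambda_1,\ \sigma-\Lambda_2). \tag{7}
$$

On the first two intervals the functions being compared are linear, so it suffices to check the endpoints. The two entries of $\Sigma$ bound the energies of two separated holes and of a pair with a distant misaligned spin.

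## V. Analysis of pair dynamics

**Theorem 1.** *Let $h_z\ge2t$. There are positive constants $j_0,p,R,v,\tau_0,L_0$, depending only on $h_z/t$, such that the following holds for*

$$
0\le J\le\min(t/10,\ 2t^2/h_z),\qquad |J_\perp|\le j_0t,\qquad L\ge L_0.
$$

*(a) The binding energy satisfies $2E_1-E_2\ge t^2/(5h_z)$.*

*(b) At every time, the holes are within distance $R$ of each other with probability at least $p$.*

*(c) For $\tau_0\le t\tau\le L/51$, with probability at least $p$, the holes are within distance $R$ of each other and both are at least $vt\tau$ from the origin.*

This includes the isotropic model for small $J$. If $L\to\infty$ is taken first, part (c) has no upper limit on time.

Set $t=1$, and let $d$ be the distance between the holes. Let $E(k)$ and $\Pi_k$ be the lowest level and its projector in the sector with $N=2$, $S^z=0$ and momentum $k$. Appendix B derives the following from Eq. (7).

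**Lemma 2.** *Let $J_\perp=0$. There are $\rho>0$ and $0<\rho'\le\rho/8$ such that, for large $L$ and $|k|\le\rho$, uniformly in the allowed $J$:*

1. *$E(k)$ is simple with gap at least $c$, and $\|\Pi_k\Psi_0\|^2\ge c/L^2$.*
2. *$\|\mathbf 1_{d>R}\Pi_k\|\le C/R$.*
3. *$E(k')-E(k)\ge c$ whenever $|k|\le\rho'$ and $\rho/4\le|k'|\le\rho$.*

*Proof of Theorem 1.* Apply Lemma 1 with $H_0=H|_{J_\perp=0}$. For $N\le2$ we have $H_0\ge M-8$, so (F1) gives

$$
\pm W'\le C|J_\perp|(H_0+10).
$$

The resolvents of $H_0$ and $H_0+W'$ at $-10$ therefore differ in norm by $O(J_\perp)$. Part (a) follows from Eq. (7) and the strict margin in the table.

The levels $E(k)$, their gaps and the transformed projectors $U^\dagger\Pi_kU$ also change by $O(J_\perp)$. So does $U^\dagger\Psi_0$, because conjugation by $U$ changes a local operator by $O(J_\perp)$. Put $\Pi=\sum_{|k|\le3\rho/4}\Pi_k$. Lemma 2 and (F2) give

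$$
\|\Pi\Psi_0\|\ge c,\qquad \|\Pi\mathbf 1_{d>R}\|\le\zeta:=C/R+C_R|J_\perp|.
$$

We can make $\zeta$ as small as needed by choosing first $R$ and then $j_0$. Since $\Pi$ commutes with $H$,

$$
\|\mathbf 1_{d\le R}\Psi_\tau\|\ge\|\Pi\mathbf 1_{d\le R}\Psi_\tau\|\ge c-\zeta,
$$

which proves (b).

For (c), choose an allowed $\varphi$ along the first axis with $1/(8\tau)\le|\varphi|\le1/(4\tau)$. This is possible for $\tau\le L/51$. At most four hops acquire a phase, so $\|e^{-i\varphi\cdot X}He^{i\varphi\cdot X}-H\|\le4|\varphi|$. Hence $\Delta_k=E(k)-E(k-2\varphi)$ obeys $\tau|\Delta_k|\le1$.

The gap gives $\Pi_ke^{i\varphi\cdot X}=e^{i\varphi\cdot X}\Pi_{k-2\varphi}+O(\varphi)$. Use this at times $\tau$ and $0$, together with $e^{i\varphi\cdot X}\Psi_0=\Psi_0$. Errors in different momentum sectors are orthogonal, so

$$
\Pi e^{i\varphi\cdot X}\Psi_\tau=\sum_{|k|\le3\rho/4}e^{i\tau\Delta_k}\Pi_k\Psi_\tau+O(\varphi). \tag{8}
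$$

Starting from any $|k|\le\rho'$, take $\lfloor\rho/(4|\varphi|)\rfloor$ steps of size $2\varphi$. For large $\tau$, the endpoint lies in the annulus of Lemma 2(3), so the energy has increased by at least $c$. Summing over starting points gives

$$
L^{-2}\sum_{|k|\le3\rho/4}|\Delta_k|\ge c|\varphi|.
$$

Now use $|e^{i\tau\Delta_k}-1|\ge\tau|\Delta_k|/2$, the Cauchy–Schwarz inequality and Lemma 2(1) in Eq. (8). We obtain

$$
\|\Pi(e^{i\varphi\cdot X}-1)\Psi_\tau\|\ge c_1-O(J_\perp)-O(1/\tau),
$$

with $c_1>0$ independent of $R$ and $J_\perp$. For suitable $R,j_0,\tau_0$, it follows that

$$
\|\mathbf 1_{d\le R}(e^{i\varphi\cdot X}-1)\Psi_\tau\|\ge c_1/2.
$$

If $d\le R$ and one hole is within $v\tau$ of the origin, then $|e^{i\varphi\cdot X}-1|\le v/2+(R+1)/(4\tau)$. This is below $c_1/4$ for small $v$ and large $\tau$. The remaining configurations with $d\le R$ therefore have probability at least $(c_1/8)^2$. ∎

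## VI. Strong fields and finite doping

We now take $J_\perp=J$, as in Ref. [1], and define

$$
\varepsilon=\frac{2t}{h_z},\qquad \kappa=\frac{2t^2}{h_z},\qquad u=\frac{J}{2\kappa},\qquad \delta=\frac N{L^2}.
$$

Fix $u_0<4$ and assume $0\le u\le u_0$. Constants in this section depend only on $u_0$.

### A. Any number of holes

**Theorem 2.** *There are $\varepsilon_0,\nu,L_0>0$ such that the following holds for $\varepsilon\le\varepsilon_0$ and $L\ge L_0$.*

*(a) The binding energy is $2E_1-E_2=\kappa\,[4-u+O(\varepsilon)]>0$.*

*(b) For every $N\ge3$,*

$$
\frac{E_N}{N}-\frac{E_2}{2}\ge c\,\kappa\,\delta^\nu. \tag{9}
$$

*For even $N$, the left side is at most $C\kappa\delta$. For odd $N$, $E_N\ge NE_2/2+c\kappa$.*

*(c) Suppose an $N$-hole state has mean energy at most $E_\Omega+N(E_2/2+e\kappa)$. Then, at every time, the expected fraction of holes outside dimers is at most $C(e+\varepsilon)$. For ground states with even $N$, this fraction is at most $C(\delta+\varepsilon)$.*

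Coexistence of the undoped AFM with a hole-rich phase requires the energy per hole to attain its minimum at a nonzero density [6]. Equation (9) excludes this. The range $u<4$, that is $J<16t^2/h_z$, is the whole range in which the leading binding energy is positive.

*Proof.* **Step 1: the leading Hamiltonian.** Let

$$
G=\varepsilon(D-D^\dagger)-\tfrac12\varepsilon^2u(F-F^\dagger).
$$

Since $[M,D]=D$ and $[M,F]=2F$, Taylor's formula gives

$$
e^{-G}\frac H\kappa e^{G}=\varepsilon^{-2}M+[D,D^\dagger]+u(N_{01}+N_{\circ\circ})+W, \tag{10}
$$

where $W$ has size $\varepsilon$. On configurations without misaligned spins,

$$
[D,D^\dagger]=-\sum_xn_xA_x^\dagger A_x,\qquad A_x=\sum_{y\sim x}|\circ_y\rangle\langle0_y|.
$$

Let $z_x$ count the holes next to $x$, and let $P_x$ project on configurations with no misaligned spin next to $x$. Define

$$
K=\sum_xK_x,\qquad K_x=n_xP_x\Big[6-A_x^\dagger A_x+\frac u2(z_x-1)\Big].
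$$

Then Eq. (10) equals $H_0+W-(6-u/2)N$, where

$$
H_0=\varepsilon^{-2}M+Z+K.
$$

The finite-range interaction $Z$ conserves $M$, and each of its terms vanishes unless its support contains a misaligned spin. Thus $\pm Z\le CM$, and $H_0\ge M+K$ for small $\varepsilon$.

A *pivot at $x$* exchanges a hole and an aligned spin on two neighbors of a hole at $x$. A configuration with $n_xP_x=1$ admits $z_x(4-z_x)$ pivots, and the diagonal element of $A_x^\dagger A_x$ is $4-z_x$. Consequently,

$$
\langle\psi,K_x\psi\rangle=\sum_{\substack{\{\xi,\xi'\}\\\text{pivot at }x}}|\psi_\xi-\psi_{\xi'}|^2+\sum_\xi(z_x-1)\Big(z_x-2+\frac u2\Big)|\psi_\xi|^2, \tag{11}
$$

with both sums restricted to $n_xP_x=1$. The last coefficient is nonnegative, and it is at least $c$ for $z_x\in\{0,3,4\}$.

In particular $K\ge0$. It annihilates $|\mathbf 0\rangle$ and the sum $\Phi$ of all configurations consisting of one dimer in the Néel state.

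For $M=0$, one hole has $K=2-u/2$, and two separated holes have $K=4-u$. On one dimer, $K=8-I^\dagger I$, where $I$ is the site–bond incidence matrix. Since $II^\dagger$ has symbol $4+2\cos k_1+2\cos k_2$, the two dimer bands are

$$
\omega(k)=4-2\cos k_1-2\cos k_2\qquad\text{and}\qquad 8. \tag{12}
$$

**Step 2: exact dressing of the vacuum and the pair.** Apply Lemma 1 to $H_0+W$, obtaining $W'$. In the two-hole sector at zero momentum, $\Phi$ is the simple ground state of $H_0$, with gap at least $\min(1,4-u_0)$. By (F1), half of this gap persists along $H_0+sW'$ for small $\varepsilon$.

Apply Lemma 1 again, now along this second path. In the resulting Hamiltonian, $\Phi$ is an exact eigenvector with eigenvalue $O(\varepsilon)$. Absorb that eigenvalue into a multiple of $N$. With $U$ the product of the three transformations,

$$
U^\dagger(H-E_\Omega-\mu N)U=\kappa(H_0+Y),\qquad Y_x|\mathbf 0\rangle=0,\qquad Y\Phi=0, \tag{13}
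$$

for some number $\mu$ and a real interaction $Y$ of size $\varepsilon$.

**Step 3: control of the remainder.** The operator $K$ is gapless, so the smallness of $Y$ alone says nothing about many-hole binding. The following estimate, proved in Appendix C, is the central step.

**Lemma 3.** *For some fixed exponent $s$ and every $r$,*

$$
\mathbf 1[B_r\text{ contains at least three holes}]\le C(r+1)^s\sum_{x\in B_{r+2}}(m_x+K_x). \tag{14}
$$

*Moreover, let $Y$ be a real, symmetric, hole-number-conserving interaction of size $\eta$, with $Y_x|\mathbf 0\rangle=0$ and $Y\Phi=0$. Then $\pm Y\le C\eta(M+K)$.*

For small $\varepsilon$, this gives an inequality on the entire Hilbert space:

$$
U^\dagger(H-E_\Omega-\mu N)U\ \ge\ \frac\kappa2\,(M+K)\ \ge\ 0. \tag{15}
$$

The vector $\Phi$ attains zero, so $\mu=E_2/2$. In the one-hole sector, the lowest level of $H_0+Y$ is $2-u/2+O(\varepsilon)$. This proves (a).

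**Step 4: consequences.** For $N\ge3$, choose the smallest $r$ with $\delta|B_r|\ge3$. A box $B$ containing $N_B$ holes satisfies $\mathbf 1[N_B\ge3]\ge(N_B-2)/|B|$. Summed over the translates of $B_r$, the right side is at least $N/3$. Equation (14) therefore gives

$$
N/3\le C(r+1)^{s+2}(M+K).
$$

Since $r\le C\delta^{-1/2}$, Eq. (9) follows from Eq. (15).

For the upper bound at small $\delta$, place $N/2$ dimers in separated boxes of side $\ell\ge c\delta^{-1/2}$. Give each a slowly varying wave function that vanishes at the boundary of its box. By Eq. (11), each costs at most $C/\ell^2$. This state has $M=0$, so $\langle H_0+Y\rangle\le2\langle K\rangle\le CN\delta$. For $\delta$ bounded away from zero, $K\le CN$ suffices.

Finally, let $\mathcal N=\sum_xn_x\mathbf 1[z_x\ne1]$. Equations (11) and (14) imply $\mathcal N\le C(M+K)$. For odd $N$ we have $\mathcal N\ge1$, which completes (b).

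Every hole outside a dimer is counted by $\mathcal N$ or is next to a hole that is, so there are at most $5\mathcal N$ of them. Energy conservation, Eq. (15) and (F2) now give (c). ∎

### B. One- and two-hole spreading

**Theorem 3.** *Let $\varepsilon\to0$ and $L\to\infty$.*

*(a) The probability that the two holes in $\Psi_\tau$ are adjacent tends to one, uniformly in $\tau\in\mathbb R$.*

*(b) Suppose also that $\kappa\tau\to\infty$ and $t\tau/L\to0$. The scaled center-of-mass displacement $X/(2\kappa\tau)$ converges in distribution to the following random velocity. Draw $k$ uniformly from the Brillouin zone. Take the value $(2\sin k_1,\,2\sin k_2)$ with probability*

$$
w(k)=\frac{1+\cos k_1}{2+\cos k_1+\cos k_2},
$$

*and the value zero otherwise. For a single hole, $X/(\kappa\tau)\to0$ in probability.*

The mean of $w$ is $1/2$. Half of the pair's weight thus spreads on the scale $\kappa\tau$, and the other half is at rest on that scale. Dispersive and flat pair bands were predicted within the string approximation in Ref. [5].

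*Proof.* Work with Eq. (13). The transformed initial state is a bare dimer up to $O(\varepsilon)$. By (F2) and (F3), the adjacency projector and $e^{i\varphi\cdot X}$ change by $O(\varepsilon)$.

Fix $\zeta>0$, and discard the momenta for which $\omega(k)$ is within $\zeta$ of $4-u$ or $8$. The bare dimer has weight $1/L^2$ at each momentum, so the discarded weight vanishes as $L\to\infty$ and then $\zeta\to0$.

At the remaining momenta, both levels in Eq. (12) are simple and isolated in the spectrum of $H_0$. Lemma 3 gives $\pm Y\le C\varepsilon H_0$, so their projectors change by $o(1)$. The subspace of bare dimers at these momenta is therefore within $o(1)$ of an exactly invariant subspace. This proves (a), independently of time.

For (b), choose allowed vectors $\varphi$ with $2\kappa\tau\varphi\to q$. By (F3), conjugation with $e^{i\varphi\cdot X}$ changes $H_0$ by $O(\varphi)$ and $Y$ by $O(\varepsilon\varphi)$. Apply first-order perturbation theory in this bounded change, both with and without $Y$. The two perturbed bands have increments

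$$
2\varphi\cdot\nabla\omega(k)+o(|\varphi|)\qquad\text{and}\qquad o(|\varphi|)
$$

between $k-2\varphi$ and $k$.

The dispersive eigenvector has components of modulus proportional to $|1+e^{ik_1}|$ and $|1+e^{ik_2}|$. A horizontal dimer thus has weight $w(k)$ in it. The calculation leading to Eq. (8), followed by $\zeta\to0$, gives

$$
\langle\Psi_\tau,e^{i\varphi\cdot X}\Psi_\tau\rangle\longrightarrow\int\frac{d^2k}{(2\pi)^2}\Big[w(k)e^{iq\cdot\nabla\omega(k)}+1-w(k)\Big].
$$

The mean distance of the holes from the origin grows at rate at most $Ct$, so it is $o(L)$. Rounding $\varphi$ to an allowed value therefore has no effect in the limit, and Lévy's continuity theorem applies.

For one hole, the only band with $M=0$ is flat. The same argument gives the limiting characteristic function $1$. ∎

## VII. Summary and outlook

We have proved that string breaking does not destroy the mobile hole pair of the bosonic $t$-$J$-$V$ model in the stated parameter ranges. A bound, ballistic component exists for every $h_z\ge2t$ at weak exchange. At strong fields, the pair remains adjacent at all times with probability approaching one. Pairs then also minimize the energy per hole, so weak doping produces paired holes without expelling them from the antiferromagnet.

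The thresholds $j_0$ and $\varepsilon_0$ are positive and independent of system size, but we have not evaluated them. Theorem 1 includes the values $h_z=2t$, $J=t/10$ and $V=3J/4$ simulated in Ref. [1] when $J_\perp$ is small. We do not claim that it reaches $J_\perp=t/10$ at that field. Our holes are also created in the ground state at the final field, whereas Ref. [1] additionally quenches the field. The two preparations coincide for $J_\perp=0$.

It remains open whether the pairs condense, and whether phases with two different nonzero hole densities can coexist.

## Appendix

### A. Proof of Lemma 1

We use the Lieb–Robinson bound in the following form [18]. Consider an evolution generated by arbitrary on-site terms and a possibly time-dependent interaction of size 1. An operator $O$ supported in $B_r$ evolves in time $\tau$ to within

$$
C(r+1)^2\|O\|\,e^{C|\tau|-R^{\alpha'}}
$$

of an operator supported in $B_{r+R}$, for some $\alpha'>0$.

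Consequently, sizes are preserved by evolution for unit time, and by time averages with stretched-exponential weights. The exponent $\alpha$ may decrease, but we use these operations only finitely often. The size of a commutator is the product of the sizes.

Choose a real even function $f$ with $\int f=1$, $|f(\tau)|\le Ce^{-|\tau|^{1/2}}$, and Fourier transform vanishing for $|E|\ge\gamma$ [16]. Write $W_x(\tau)=e^{i\tau H_s}W_xe^{-i\tau H_s}$ and define

$$
\overline W_{s,x}=\int f(\tau)W_x(\tau)\,d\tau,\qquad
\mathcal G_s=i\sum_x\int d\tau\,f(\tau)\int_0^\tau W_x(\tau')\,d\tau'.
$$

Both have size $\eta$. The operator $\mathcal G_s$ is real and antisymmetric, and $[H_s,\mathcal G_s]=\overline W_s-W$. Solving $\partial_sU_s=\mathcal G_sU_s$ with $U_0=1$ gives

$$
U_s^\dagger H_sU_s=H_0+\sum_x\int_0^sU_{s'}^\dagger\overline W_{s',x}U_{s'}\,ds'. \tag{A1}
$$

In a sector with a simple ground state and gap at least $\gamma$, the matrix element of $\mathcal G_s$ from the ground state to an excited state is that of $-W$ divided by the excitation energy. This is the derivative of the ground state, so $U_s$ transports it.

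Let $s_*\le1$ be maximal such that the hole-free gap is at least $\gamma$ on $[0,s_*]$. On that interval, the filter makes the hole-free ground state an eigenvector of each $\overline W_{s,x}$. After a constant is subtracted, each term of the sum in Eq. (A1) thus annihilates $|\mathbf 0\rangle$.

By (F1), the gap at $s_*$ is at least $1-C\eta>\gamma$. Continuity forces $s_*=1$. Take $U=U_1$. ∎

### B. Proof of Lemma 2

**Localization.** Let $\operatorname{diam}$ be the diameter of the set of sites not in state $0$. Temporarily label the two holes, which leaves the lower bounds of Sec. IV valid.

Take a real function $\theta$ supported in $B_R$, with $\sum_x\theta(x)^2=1$ and $\sum_x|\nabla\theta(x)|^2\le C/R^2$. Localize the holes with the partition of unity $\theta(x_1-y)\theta(x_2-y')$. By the IMS localization formula, this changes $H$ by at most $C/R^2$.

If the two boxes are disjoint, the localized Hamiltonian is bounded below by a sum of two compressed one-hole Hamiltonians, and hence by $-2\Lambda_1$. If they intersect, the spins outside their union are frozen, and the bound is $-\Lambda_2+\sigma\mathbf 1_{\operatorname{diam}>4R}$. Therefore

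$$
H\ge\Sigma-C/R^2-\sigma\mathbf 1_{\operatorname{diam}\le4R}.
$$

A hop changes $\operatorname{diam}$ by at most one. Let $\chi$ increase linearly from $0$ to $1$ as $\operatorname{diam}$ goes from $4R$ to $8R$. For a normalized eigenvector $\psi$ with energy $E\le\Sigma-c$,

$$
(c-C/R^2)\|\chi\psi\|^2\le\langle\chi\psi,(H-E)\chi\psi\rangle=\tfrac12\langle\psi,[\chi,[H,\chi]]\psi\rangle\le C/R^2. \tag{B1}
$$

**Connectivity.** On $\mathbb Z^2$, hops connect all two-hole configurations with $S^z=0$ and finite $M$. To see this, enclose two such configurations in a large square. Regard one hole as the blank of a sliding puzzle and everything else as tiles. The puzzle realizes every even permutation of the tiles [19], and the presence of two equal spins removes the parity restriction.

**Compactness.** Let $\mathcal E_k$ be the infinite-lattice energy form on these configurations at momentum $k$, normalized over translation classes. Let $e_\infty$ be the infimum of $\mathcal E_0$. Equation (7) gives $e_\infty<\Sigma$. Finitely supported trial states show that $E(k_L)\le e_\infty+o(1)$ whenever $L\to\infty$ and $k_L\to0$. Here $J$ may vary along the sequence, provided it converges.

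Consider any sequence of normalized eigenvectors with $L\to\infty$, momenta $k_L$ and energies at most $e_\infty+o(1)$. There are finitely many translation classes of bounded diameter. By Eq. (B1), a subsequence therefore converges in norm to a vector $\psi$ with some momentum $k$.

The hopping is bounded and has nonpositive matrix elements, and the potential is nonnegative. Hence

$$
\mathcal E_0(|\psi|)\le\mathcal E_k(\psi)\le e_\infty.
$$

By connectivity and the Perron–Frobenius argument, $|\psi|$ is the unique ground state of $\mathcal E_0$ and is strictly positive. Equality above forces the Bloch function $\psi$ to have the same phase on any two configurations joined by a hop. Its phase is therefore constant, and $k=0$.

Every such sequence thus has momentum tending to zero and, up to phases, the same strictly positive limit. This rules out two orthogonal eigenvectors whose energies both approach $e_\infty$. It also rules out a vanishing dimer amplitude, and energies approaching $e_\infty$ at momenta bounded away from zero.

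Statements 1 and 3 follow by contradiction, choosing first $\rho$ and then $\rho'$ small. For small $\rho$ we also have $E(k)\le\Sigma-c$, so Eq. (B1) gives statement 2. ∎

### C. Proof of Lemma 3

**1. Three nearby holes cost energy.** We use the method of canonical paths [20]. Configurations with a misaligned spin in $B_{r+2}$ are covered by the terms $m_x$ in Eq. (14). For the others, call a hole *penalized* if its value of $z$ is $0$, $3$ or $4$. We construct a sequence of pivots that ends with a penalized hole in $B_{r+1}$.

Suppose first that a hole $y\in B_r$ has $z_y=2$. With at most one pivot, place its hole neighbors $x_1,x_2$ at a right angle. If either is penalized, stop. Otherwise there are two cases.

- If $z_{x_1}=z_{x_2}=1$, pivot at $x_1$ to move the hole from $y$ to $2x_1-y$. This isolates $x_2$.
- If, say, $z_{x_1}=2$, rearrange the two holes around $x_1$. With at most two pivots, we can put zero, one or two of them on the two common neighbors of $x_1$ and $x_2$. Thus $z_{x_2}$ can take three consecutive values, one of which is penalized.

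It remains to treat the case in which every hole in $B_r$ has $z=1$. Since there are at least three, two of them are not adjacent. Join these by a shortest lattice path $y_0,\dots,y_n$ inside $B_r$.

As long as $z_{y_i}=1$, pivot at $y_i$ to bring its neighboring hole to $y_{i+1}$, unless it is already there. This slides a dimer along the path. At the latest at $y_{n-1}$, we reach a hole with $z\ge2$. It is either penalized or covered by the preceding case.

Each sequence has at most $C(r+1)$ moves, and each of its configurations differs from the initial one on at most ten sites. A given configuration therefore occurs in at most $C(r+1)^{20}$ sequences. Along a sequence $\xi_0,\dots,\xi_l$,

$$
|\psi_{\xi_0}|^2\le(l+1)\Big(\sum_{i<l}|\psi_{\xi_i}-\psi_{\xi_{i+1}}|^2+|\psi_{\xi_l}|^2\Big).
$$

Summing over $\xi_0$ and using Eq. (11) proves Eq. (14).

**2. Local annihilators are relatively bounded.** Let $O$ be Hermitian and supported in $B_r$, with $O|\mathbf 0\rangle=O\Phi=0$. We claim that, for a fixed exponent $s'$,

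$$
\pm O\le C(r+1)^{s'}\|O\|\sum_{x\in B_{r+3}}(m_x+K_x). \tag{C1}
$$

Define three projectors $Q_\Phi\le Q_d\le Q$ acting on $B_{r+1}$:

- $Q$ selects configurations in which $B_r$ is not entirely in state $0$.
- $Q_d$ selects those in which $B_{r+1}$ contains two adjacent holes, at least one of them in $B_r$, and is otherwise in state $0$.
- $Q_\Phi$ selects the equal superposition of the latter configurations.

The assumptions give $O(1-Q)=OQ_\Phi=0$, so $\pm O\le\|O\|(Q-Q_\Phi)$.

A configuration selected by $Q-Q_d$ has a misaligned spin in $B_{r+1}$, an isolated hole in $B_r$, or at least three holes in $B_{r+1}$. Equations (11) and (14) bound this projector.

The operator $\sum_{x\in B_r}K_x$ commutes with $Q_d$. On its range, it is the Laplacian of a connected graph with $n\le C(r+1)^2$ vertices, whose gap is at least $n^{-2}$. Hence $Q_d-Q_\Phi\le C(r+1)^4\sum_{x\in B_r}K_x$. This proves Eq. (C1).

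**3. The interaction is a sum of local annihilators.** A related decomposition for finite-range parent Hamiltonians of the $W$ state is given in Ref. [21]. We need one for the two-hole state $\Phi$, with control of the tails.

Choose the pieces $Y_{0,r}$ as in (F1), so that they annihilate $|\mathbf 0\rangle$. They need not annihilate $\Phi$. Put $y_r=Y_{0,r}\Phi$. This is a real two-hole vector supported in $B_{r+1}$, meaning that all sites outside are in state $0$. Its norm is at most $C(r+1)\|Y_{0,r}\|$.

For any real two-hole vector $j$ supported in a box $B$, choose a dimer configuration $\beta$ in $B$. Define the following operator on $B$:

$$
\Theta[j]=|j\rangle\langle\beta|+|\beta\rangle\langle j|-\langle\Phi,j\rangle\,|\beta\rangle\langle\beta|.
$$

It is Hermitian and satisfies

$$
\Theta[j]|\mathbf 0\rangle=0,\qquad \Theta[j]\Phi=j,\qquad \|\Theta[j]\|\le C|B|^{1/2}\|j\|.
$$

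Let $\mathcal A=\frac12\sum_xT_{-x}n_x=\frac12n_0\sum_xT_{-x}$. Since $\Phi$ is translation invariant,

$$
\mathcal A\sum_ry_r=\tfrac12n_0Y\Phi=0.
$$

We can therefore write

$$
j_r:=\sum_{r'\le r}\mathcal Ay_{r'}=-\sum_{r'>r}\mathcal Ay_{r'}.
$$

The first expression shows that $j_r$ is supported in $B_{2r+2}$. The second bounds its norm by $C\eta$ times a stretched exponential in $r$.

With $j_{-1}=0$, define

$$
\widetilde Y_{0,r}=Y_{0,r}-\frac12\sum_{x\in B_{r+1}}\Big(\Theta[n_xy_r]-T_{-x}\Theta[n_xy_r]T_x\Big)-\Theta[j_r]+\Theta[j_{r-1}].
$$

This operator is Hermitian, is supported in $B_{2r+2}$, and annihilates $|\mathbf 0\rangle$. Its norm is again at most $C\eta$ times a stretched exponential. Since $\sum_xn_x=2$ on $y_r$,

$$
\widetilde Y_{0,r}\Phi=y_r-(y_r-\mathcal Ay_r)-j_r+j_{r-1}=0.
$$

The terms in parentheses cancel when summed over translations. The last two terms telescope when summed over $r$, because $j_r=0$ for the last value of $r$. Hence $Y=\sum_{x,r}\widetilde Y_{x,r}$.

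Apply Eq. (C1) to each term and sum over $x$ and $r$. The stretched-exponential decay makes every polynomial factor summable, which gives $\pm Y\le C\eta(M+K)$. ∎
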